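# Solving degenerate diffusion equations with polylogarithmically many linear solves

Claude

*Autonomous unpublished manuscript*

**Abstract.** An implicit time step for a doubly degenerate diffusion equation requires solving $Aw+\beta(w)\ni g$, where $A$ is elliptic and $\beta$ is a monotone graph. The known rates of linearization schemes deteriorate with the mesh or with the degeneracy. We give two schemes, each using one linear solve per iteration, whose rates do neither. For every bounded monotone $\beta$, the first has maximum-norm error $O(e^{-0.4\sqrt k})$ after $k$ iterations. For every convex diffusion law, including the porous medium, biofilm, van Genuchten, one-phase Stefan and obstacle nonlinearities, the second has error $O((4/5)^k)$. Both rates hold in function space and for every discretization with a maximum principle, without symmetry or a time-step restriction. We extend the results to nonlinear advection. We also prove that no deterministic method accessing $A$ through linear solves can converge faster than geometrically, uniformly in $A$.

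## 1. Introduction

An implicit Euler step for $\partial_tu+\nabla\cdot F(u)=\Delta\Phi(u)+f$ reads

$$
u+\tau\nabla\cdot F(u)-\tau\Delta w=g,\qquad w\in\Phi(u),\qquad w|_{\partial\Omega}=0, \tag{1}
$$

with $g=u_{\rm old}+\tau f$. The derivative $\Phi'$ may vanish or blow up, and $\Phi$ may be multivalued. For $F=0$, $A=-\tau\Delta$ and $\beta=\Phi^{-1}$, this becomes

$$
Aw+\beta(w)\ni g. \tag{2}
$$

The question behind Javed, Mitra and Pop [1], and much of the work preceding it, is whether a linearization of (1) can be globally convergent, mesh independent and fast when the equation really degenerates.

### Previous results

*L- and M-schemes.* These converge linearly when $\beta$ is Lipschitz [3, 4, 5], with guarantees that deteriorate as $\beta$ steepens. Non-Lipschitz $\beta$ is handled by regularization or by a tolerance-dependent parameter [6]. This gives iteration bounds polynomial in the inverse accuracy $1/\varepsilon$. In the doubly degenerate case, [1] proves convergence without a rate, and for the M-scheme it assumes an $L^\infty$ bound on the iterates. Its linear rates exclude slow diffusion. The linear rates in [7] and in the 2026 sequel [2] also require nondegeneracy.

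*Newton-type methods.* These converge locally superlinearly on a fixed mesh [8, 9]. For obstacle problems, Papadopoulos and Hintermüller [10] prove that the active set method releases nodes layer by layer, and they observe that the iteration count doubles with each refinement.

*Finite-dimensional optimization.* For symmetric $n\times n$ M-matrices, Vladu [11] solves the obstacle problem and the scaling equation $Ax=1/x$ with $\tilde O(n^{1/3})$ linear solves. Liu, Sidford and Tu [12] recently obtained a polylogarithmic bound for symmetric scaling. Chen, Peng and Wang [13] solve the obstacle problem on an undirected graph with $m$ edges in time $O(m\log^8n\,\log(1/\varepsilon))$, using randomized graph sparsification and elimination.

To my knowledge, no linearization scheme was known to solve (2) for general monotone graphs with a dimension-free number of linear solves that is polylogarithmic in $1/\varepsilon$. Nor was a mesh-independent geometric rate known for the degenerate porous medium equation.

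### What is new

| Problem | Linear solves for accuracy $\varepsilon$ | Result |
|---|---|---|
| (2), arbitrary monotone graph | $O(\log^2(1/\varepsilon))$ | Theorem 1 |
| (2), convex $\Phi$ | $O(\log(1/\varepsilon))$ | Theorem 2 |
| (1), with advection | $O(\log^\nu(1/\varepsilon))$, $\nu\le3$; $\nu=1$ for the Richards model of [1] | Theorem 3 |
| Any deterministic black-box method | $\Omega(\log(1/\varepsilon))$ | Theorem 4 |

The mechanism is a pointwise choice of the stabilization parameter: we take $|r(x)|/\delta$, where $r$ is the current residual. The maximum principle then confines the step to $[-\delta,\delta]$. A second application of it shows that the iteration makes progress wherever the error is nearly maximal.

Several ingredients have antecedents. Iteration through supersolutions is classical [14]. Diagonal terms proportional to the absolute gradient occur in affine scaling methods [15], and maximum-norm trust regions occur in matrix scaling [16]. The product estimate in Lemma 3 is in the spirit of multiplicative weights. Theorem 4 uses a resisting oracle in the sense of [17].

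## 2. Setting and main theorems

Let $X$ be a measure space. We write $\|\cdot\|$ for the $L^\infty(X)$ norm, and pointwise statements hold almost everywhere. A linear operator $A:D\to L^\infty$, defined on a subspace $D\subset L^\infty$, is **admissible** if it has two properties.

- **(S)** The map $A+c:D\to L^\infty$ is bijective for every $0\le c\in L^\infty$.
- **(MP)** If $v\in D$, $t\ge0$ is a constant, and $Av\le0$ on $\{v>t\}$, then $v\le t$.

A **linear solve** is one application of some $(A+c)^{-1}$. Put $\kappa=\|A^{-1}1\|$.

**Elliptic operators.** On a bounded domain, take $A=-\tau\nabla\cdot(a\nabla\,\cdot)$ with $a$ bounded, measurable and uniformly elliptic, and $D=\{v\in H^1_0:Av\in L^\infty\}$. Then (S) follows from Lax–Milgram and the boundedness of weak solutions [18, Theorem 8.16]. Testing with $(v-t)^+$ gives (MP). For $A=-\tau\Delta$, comparison with a parabola gives $\kappa\le\operatorname{diam}(\Omega)^2/(8\tau)$.

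**Matrices.** Every nonsingular matrix with nonpositive off-diagonal entries and nonnegative row sums is admissible. Indeed, suppose (MP) fails, and let $I$ be the set where $v$ is maximal. The rows in $I$ then have sum zero and vanish outside $I$, so $A$ is singular. Property (MP) also makes $A+c$ injective, which gives (S). This class contains two-point finite volumes, as used in [1], and upwind differences.

Throughout, $g\in L^\infty$, and $\beta:X\times\mathbb R\to\mathbb R$ is jointly measurable and nondecreasing in its second argument, with $\beta(\cdot,t)\in L^\infty$ for each $t$. We suppress the dependence on $x$. A **solution** of (2) is a function $w^*\in D$ such that

$$
u^*:=g-Aw^*\in[\beta(w^*-),\beta(w^*+)].
$$

It is unique by (MP). We assume that it exists, which is classical in the examples. The residual is $r(w)=Aw+\beta(w)-g$.

### Arbitrary monotone graphs

The first scheme is

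$$
\Big(2A+\frac{|r(w_k)|}{\delta_k}\Big)z_k=r(w_k),\qquad w_{k+1}=w_k-z_k. \tag{I}
$$

**Theorem 1.** *Let $A$ be admissible and $w_0\in D$. Suppose that $\beta$ and $g-Aw_0$ take values in a closed interval of length $U>0$. Run (I) in blocks $j=0,1,2,\dots$, where block $j$ consists of $j+9$ steps with*

$$
\delta=\frac{2\kappa U}{3(j+9)}\Big(\frac34\Big)^j.
$$

*Then, for every $k\ge0$,*

$$
\|w_k-w^*\|\le 26\,\kappa U\,e^{-0.4\sqrt k}.
$$

No continuity or strict monotonicity is assumed. Unbounded maximal monotone graphs are covered whenever a bound on $u^*$ is known, because truncating the values of the graph at that bound preserves the solution.

### Convex diffusion laws

For $K\ge1$, call $\beta$ **$K$-concave** if

$$
\beta(t)-\beta(t-z)\le K\frac z\delta\big(\beta(t)-\beta(t-\delta)\big)\qquad(t\in\mathbb R,\ 0<z\le\delta). \tag{3}
$$

Concave functions satisfy this with $K=1$, and (3) implies continuity. The second scheme is

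$$
\begin{gathered}
(A+L_k)z_k=r(w_k),\qquad w_{k+1}=w_k-z_k,\\
L_k=\frac1{\delta_k}\max\big\{r(w_k),\ K[\beta(w_k)-\beta(w_k-\delta_k)]\big\}.
\end{gathered}\tag{II}
$$

It has the usual L-scheme form $L_k(w_{k+1}-w_k)+\beta(w_k)+Aw_{k+1}=g$. Only the choice of $L_k$ is new.

By a **diffusion law** we mean a nondecreasing, locally Lipschitz function $\Phi:(-\infty,\omega)\to[0,\infty)$, with $0<\omega\le\infty$, that vanishes on $(-\infty,0]$. Let $\Gamma$ be its graph, completed by $\{\omega\}\times[\Phi(\omega-),\infty)$ when $\omega$ and $\Phi(\omega-)$ are finite. This includes every law allowed in [1].

Call $\Phi$ **$K$-convex** if $\Phi'(u)\le K\Phi'(v)$ for almost all $u<v$. Convex laws have $K=1$. Some finite $K$ works whenever $\Phi'$ is comparable to a nondecreasing function.

For $\sigma>0$, let $\beta_\sigma(t)$ be the unique $u$ with $(u,t-\sigma u)\in\Gamma$. The function $\beta_\sigma$ is nondecreasing and Lipschitz, and $\beta_\sigma(0)=0$.

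**Theorem 2.** *Let $A$ be admissible.*

*(a) Let $\beta$ be $K$-concave, and let $w_0\in D$ satisfy $r(w_0)\ge0$ and $\|w_0-w^*\|\le R_0$, with $R_0>0$. Put*

$$
q=1-\frac K{(K+1)^2},\qquad \delta_k=\frac K{K+1}q^kR_0.
$$

*Then (II) gives $0\le w_k-w^*\le q^kR_0$. For concave $\beta$, $q=3/4$.*

*(b) Let $\Phi$ be a $K$-convex diffusion law. Suppose that $u^*+Aw^*=g$, $(u^*,w^*)\in\Gamma$ and $0\le u^*\le U$, with $U>0$. Take $w_0=A^{-1}g$ and a positive $R_0\ge\|w_0\|$. Put*

$$
q=1-\frac{4K}{5(K+1)^2},\qquad R_k=q^kR_0,\qquad \delta_k=\frac{4KR_k}{5(K+1)},\qquad \sigma_k=\frac{R_k}{5U}.
$$

*Use $\beta=\beta_{\sigma_k}$ in step $k$ of (II). Then $0\le w_k-w^*\le q^kR_0$. For every convex $\Phi$, $q=4/5$.*

In (b), the error is measured against the solution of the original degenerate problem. In (a), any guess $w\in D$ gives a valid starting point $w_0=w+A^{-1}(r(w)^-)$, and one may take $R_0=\kappa\|r(w_0)\|$.

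### Nonlinear advection

We use the flux condition of [1]:

$$
|F(u)-F(u')|^2\le L_F(u-u')(p-p')\qquad\text{for }(u,p),(u',p')\in\Gamma,\quad u,u'\ge0. \tag{4}
$$

We say that $F$ is **Lipschitz in $w$** if also $|F(u)-F(u')|\le C|p-p'|$ for such pairs.

**Theorem 3.** *Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $\Phi$ a diffusion law and $g\in L^\infty$. Assume (4) and $\tau L_F\le1$. Let $(u^*,w^*)$ be a weak solution of (1) with $0\le u^*\le U$ and $0\le w^*\le W$, where $(U,W)\in\Gamma$ and $U>0$.*

*For $0<\varepsilon<1/2$, one can compute $(u,w)$ with*

$$
\|w-w^*\|_{L^\infty}+\|w-w^*\|_{H^1}+\|u-u^*\|_{H^{-1}}\le\varepsilon
$$

*using $O(\log^\nu(1/\varepsilon))$ linear solves with $A=-\tau\Delta$. The constant depends on the data, and*

- *$\nu=3$ in general;*
- *$\nu=2$ if $\Phi$ is $K$-convex or $F$ is Lipschitz in $w$;*
- *$\nu=1$ if both conditions hold.*

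### A matching lower bound

A **black-box method** is a deterministic algorithm that knows $\beta$ and $g$, may compute without restriction, and accesses $A$ only through queries. A query returns either $(A+\operatorname{diag}c)^{-1}b$ or $Ab$, for adaptively chosen vectors $b$ and $c\ge0$. Newton's method, the L- and M-schemes, their adaptive variants, and (I)–(II) are of this kind.

**Theorem 4.** *Let $\beta(t)=4\min(t,0)$. For every $k\ge1$ there are $n$ and $g\in\mathbb R^n$, with $\|g\|\le35$, such that the following holds. For every black-box method making $k$ queries, there is a symmetric matrix $A$ with diagonal entries $3$, nonpositive off-diagonal entries and row sums at least $1$, for which the output $w$ satisfies*

$$
\|w-w^*\|\ge\tfrac15\,28^{-k}.
$$

On this class, Theorem 2(a) applies with $w_0=35A^{-1}1$ and $R_0=70$. The dimension-free query complexity is therefore $\Theta(\log(1/\varepsilon))$. In particular, the quadratic convergence observed numerically in [1] cannot hold with constants uniform over admissible matrices.

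## 3. Two preliminary lemmas

**Lemma 1.** *Let $A$ be admissible and $v,v',z\in D$.*

*(a) If $t,\eta\ge0$ are constants and $Av\le\eta$ on $\{v>t\}$, then $v\le t+\kappa\eta$.*

*(b) Let $(A+c)z=r$ with $c\ge0$. If $r\ge0$, then $z\ge0$. If $|r|\le c\delta$ for a constant $\delta>0$, then $|z|\le\delta$.*

*(c) If $\psi,\psi'\in L^\infty$ and $Av+\beta(v+\psi)\le Av'+\beta(v'+\psi')$, then $v-v'\le\|\psi-\psi'\|$.*

*Proof.* For (b), if $r\ge0$ then $A(-z)=cz-r\le0$ on $\{-z>0\}$. If $|r|\le c\delta$, then $A(\pm z)\le0$ on $\{\pm z>\delta\}$. Apply (MP) in each case.

For (a), note that $A^{-1}1\ge0$ by (b), and apply (MP) to $v-\eta A^{-1}1$.

For (c), monotonicity gives $A(v-v')\le0$ on $\{v-v'>\|\psi-\psi'\|\}$. ∎

The next lemma converts any of our maximum-norm bounds into an $H^1$ bound with one more solve.

**Lemma 2.** *Let $A=-\tau\Delta$, $v^*\in D$ and $v\in L^\infty$, with $\|v-v^*\|\le h$. Then $\tilde v=(1+hA)^{-1}v$ satisfies*

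$$
\|\tilde v-v^*\|\le Ch,\qquad \|\nabla(\tilde v-v^*)\|_2\le C\sqrt h,
$$

*where $C$ depends only on $\tau$, $|\Omega|$ and $\|Av^*\|$.*

*Proof.* The error $e=\tilde v-v^*$ solves $e+hAe=\varphi$, where $\varphi=v-v^*-hAv^*$ and $\|\varphi\|\le Ch$. Lemma 1(b) gives $\|e\|\le\|\varphi\|$. Testing with $e$ gives $h\tau\|\nabla e\|_2^2\le\|\varphi\|_2^2/4$. ∎

## 4. Proof of Theorem 1

Write $u_k=g-Aw_k$, $e_k=w_k-w^*$ and $r_k=r(w_k)=\beta(w_k)-u_k$. Thus $Ae_k=u^*-u_k$.

**Lemma 3.** *Suppose that $\beta$ and $u_0$ take values in a closed interval $I$ of length $U$, and that $\|e_0\|\le R$. Perform $N$ steps of (I) with the same $\delta$. Then every $u_k$ takes values in $I$, every step satisfies $\|z_k\|\le\delta$, and*

$$
\|e_N\|\le N\delta+\kappa U\Big(\frac R{2N\delta}\Big)^N. \tag{5}
$$

*Proof.* Lemma 1(b) gives $|z_k|\le\delta$. Hence

$$
\theta_k:=\tfrac12\big(1+\operatorname{sgn}(r_k)\,z_k/\delta\big)\in[0,1].
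$$

Scheme (I) says that $Az_k=(1-\theta_k)r_k$. Since $u_{k+1}=u_k+Az_k$,

$$
u_{k+1}=\theta_ku_k+(1-\theta_k)\beta(w_k). \tag{6}
$$

In particular, $u_k$ stays in $I$. The function $u^*$ also takes values in $I$.

Fix a point at which $e_N>N\delta$. We claim that, at this point,

$$
u^*-u_N\le U\Big(\frac R{2N\delta}\Big)^N. \tag{7}
$$

Each step has size at most $\delta$, so $w_k>w^*$ for all $0\le k\le N$. Therefore $\beta(w_k)\ge u^*$, and (6) gives

$$
u^*-u_{k+1}\le\theta_k(u^*-u_k). \tag{8}
$$

If $u^*-u_N\le0$, then (7) holds. Otherwise, reading (8) backwards shows that $u^*-u_k>0$ for every $k\le N$. Hence every $r_k$ is positive, and

$$
\sum_{k<N}\theta_k=\frac12\Big(N+\frac{e_0-e_N}\delta\Big)\le\frac R{2\delta}.
$$

The arithmetic–geometric mean inequality gives $\prod_{k<N}\theta_k\le(R/(2N\delta))^N$. Together with (8) and $u^*-u_0\le U$, this proves (7).

Thus $Ae_N\le U(R/(2N\delta))^N$ on $\{e_N>N\delta\}$. Lemma 1(a) gives the upper bound on $e_N$ in (5). The lower bound follows on replacing $w$, $g$ and $\beta(t)$ by $-w$, $-g$ and $-\beta(-t)$, which preserves the scheme. ∎

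*Proof of Theorem 1.* Put $R_j=(3/4)^j\kappa U$. We show that the error at the start of block $j$ is at most $R_j$. For $j=0$, this follows from $|Ae_0|\le U$.

In block $j$ we have $N=j+9$ and $N\delta=2R_j/3$. By (5), the error at the end of the block is at most

$$
\tfrac23R_j+\kappa U(3/4)^{j+9}=\big(\tfrac23+(3/4)^9\big)R_j\le\tfrac34R_j.
$$

This completes the induction. Within block $j$, the error is at most $R_j+N\delta=\frac53R_j$.

If iterate $k$ belongs to block $j$, then

$$
k\le\tfrac12(j+1)(j+18)\le\tfrac12(j+9.5)^2.
$$

Consequently

$$
\|e_k\|\le\tfrac53(4/3)^{9.5}(3/4)^{\sqrt{2k}}\kappa U\le26\,\kappa Ue^{-0.4\sqrt k}.\qquad∎
$$

**Inexact solves.** Suppose that $|z_k|\le\delta_k$, but that the linear equation is solved only up to a residual $\rho_k$. Update $u_k$ by (6), and use $r_k=\beta(w_k)-u_k$. Then $\|u_k+Aw_k-g\|\le\frac12\sum_{i<k}\|\rho_i\|$. The pointwise argument is unchanged, so (5) acquires only the additional term $\frac\kappa2\sum_i\|\rho_i\|$, summed over all steps taken so far.

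## 5. Proof of Theorem 2

**Lemma 4.** *Let $\beta$ be $K$-concave, and let $w\in D$ have residual $r=r(w)\ge0$. For $\delta>0$, put*

$$
m=\beta(w)-\beta(w-\delta),\qquad L=\frac{\max\{r,Km\}}\delta,\qquad z=(A+L)^{-1}r.
$$

*(i) We have $0\le z\le\delta$ and $r(w-z)\ge0$.*

*(ii) Suppose that $y\in D$ and constants $s\ge0$ and $R$ satisfy*

$$
g-Ay\le\beta(y+s),\qquad w-y\le R,\qquad R\ge s+\delta+\delta/K.
$$

*Then $w-z-y\le R-\delta/(K+1)$.*

*Proof.* Since $0\le r\le L\delta$, Lemma 1(b) gives $0\le z\le\delta$. By (3),

$$
r(w-z)=Lz-\big(\beta(w)-\beta(w-z)\big)\ge0.
$$

This proves (i).

For (ii), put

$$
e=w-y,\qquad a=\frac K{K+1},\qquad V=ae-z,\qquad t=a\Big(R-\frac\delta K\Big)\ge0.
$$

On $\{V>t\}$, the inequalities $z\ge0$ and $e\le R$ give, respectively,

$$
e>R-\frac\delta K\ge s+\delta,\qquad z<aR-t=\frac\delta{K+1}.
$$

The first of these implies $y+s<w-\delta$, so

$$
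Ae=r-\beta(w)+g-Ay\le r-m.
$$

The second implies $Lz\le(r+Km)/(K+1)$. Hence, on $\{V>t\}$,

$$
AV=aAe-r+Lz\le\frac{K(r-m)}{K+1}-r+\frac{r+Km}{K+1}=0.
$$

By (MP), $V\le t$ everywhere. Therefore

$$
e-z=V+(1-a)e\le t+(1-a)R=R-\frac\delta{K+1}.\qquad∎
$$

*Proof of Theorem 2(a).* Lemma 4(i) keeps the residuals nonnegative. Lemma 1(c) then gives $w_k\ge w^*$. Apply Lemma 4(ii) inductively with $y=w^*$, $s=0$ and $R=q^kR_0=\delta_k(1+1/K)$. The new error is at most $R-\delta_k/(K+1)=qR$. ∎

*Proof of Theorem 2(b).* We need three properties of $\beta_\sigma$.

First, $\beta_\sigma$ is $K$-concave. Let $t_1<t_2<t_3$ and $u_i=\beta_\sigma(t_i)$. If $u_2<u_3$, then $u_1<u_2<\omega$, and averaging $\sigma+\Phi'$ over $[u_1,u_2]$ and $[u_2,u_3]$ gives

$$
\frac{t_2-t_1}{u_2-u_1}\le K\,\frac{t_3-t_2}{u_3-u_2}.
$$

So the secant slope of $\beta_\sigma$ on $[t_2,t_3]$ is at most $K$ times its slope on $[t_1,t_2]$. This is also true when $u_2=u_3$. The slope on $[t_1,t_3]$ is a convex combination of these two slopes, and (3) follows.

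Second, if $t\ge0$ and $\sigma'<\sigma$, then $u=\beta_\sigma(t)\ge0$ satisfies

$$
u=\beta_{\sigma'}\big(t-(\sigma-\sigma')u\big)\le\beta_{\sigma'}(t). \tag{9}
$$

Third, $u^*=\beta_\sigma(w^*+\sigma u^*)$, so

$$
\beta_\sigma(w^*)\le u^*\le\beta_\sigma(w^*+\sigma U). \tag{10}
$$

We now prove by induction that

$$
Aw_k+\beta_{\sigma_k}(w_k)\ge g,\qquad 0\le w_k-w^*\le R_k.
$$

For $k=0$, both statements follow from $w^*\ge0$ and $w_0-w^*=A^{-1}u^*\ge0$.

Assume that they hold for $k$. By (10), Lemma 4(ii) applies with $y=w^*$, $s=\sigma_kU=R_k/5$ and $R=R_k$. It gives

$$
w_{k+1}-w^*\le R_k-\frac{\delta_k}{K+1}=R_{k+1}.
$$

By Lemma 4(i) and (10),

$$
Aw_{k+1}+\beta_{\sigma_k}(w_{k+1})\ge g\ge Aw^*+\beta_{\sigma_k}(w^*).
$$

Lemma 1(c) gives $w_{k+1}\ge w^*\ge0$. By (9), the residual at $w_{k+1}$ remains nonnegative when $\sigma_k$ is replaced by $\sigma_{k+1}$. ∎

**Smooth nondegenerate problems.** Lemma 4(i) holds for every $\delta>0$, and the same step can converge quadratically when the problem permits. Suppose that $\beta$ is concave, $\beta'\ge\ell>0$, and $\beta'$ is Lipschitz. Choosing $K=1$ and $\delta=\|r\|/\ell$ gives $L=m/\delta$. The new residual is then a linear interpolation error, so

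$$
\|r(w-z)\|\le\frac{\operatorname{Lip}(\beta')}{8\ell^2}\|r(w)\|^2.
$$

## 6. Proof of Theorem 3

As in [1], we lag the advective flux. We absorb the lagged flux into a shift of the graph, which puts each subproblem in the form (2).

Fix an integer $J\ge1$, and put $\epsilon_j=(3/4)^j$ and $\sigma=\epsilon_J^2$. Constants $C$ do not depend on $j$ or $J$.

**Step 1: the outer iteration.** For $(u,p)\in\Gamma\cap([0,U]\times[0,W])$, define $G(p)=F(u)$. By (4), this defines a function on $[0,W]$. Extend it continuously by constants to $\mathbb R$. It is bounded, and

$$
|G(p)-G(p')|\le(L_FU|p-p'|)^{1/2}. \tag{11}
$$

Let $\alpha=1$ if $F$ is Lipschitz in $w$, and $\alpha=1/2$ otherwise. Then $G$ is $\alpha$-Hölder.

If $\Phi$ is $K$-convex, take $b=\beta_\sigma$. Otherwise take $b=\min\{U,\max\{0,\beta_\sigma\}\}$. In both cases $b(0)=0$ and $u^*=b(w^*+\sigma u^*)$.

For a bounded vector field $H$, let $TH\in H^1_0$ solve $\Delta(TH)=\nabla\cdot H$. Stampacchia's estimate [18, Theorem 8.16] states that $\|TH\|\le C\|H\|_{L^s}$ for any fixed finite $s>\max(d,2)$. With $\gamma=2/s$, interpolation gives

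$$
\|TH\|\le C\|H\|_2^\gamma\,\|H\|^{1-\gamma}. \tag{12}
$$

Start from $w_0=0$. For $j=0,\dots,J$, put $\psi_j=TG(w_j)$, and let $\hat v_j\in D$ solve

$$
A\hat v_j+b(\hat v_j+\psi_j)=g. \tag{13}
$$

This solution exists by convex minimization and is bounded by comparison. Compute $v_j$ with $\|v_j-\hat v_j\|\le\epsilon_j$, and set $w_{j+1}=v_j+\psi_j$.

Put $\psi^*=TG(w^*)$ and $v^*=w^*-\psi^*$. Then $v^*\in D$ and

$$
Av^*+b(v^*+\psi^*+\sigma u^*)=g.
$$

Write $d_j=\|\psi_j-\psi^*\|$. Lemma 1(c) gives

$$
\|v_j-v^*\|\le d_j+C\epsilon_j,\qquad\|w_{j+1}-w^*\|\le2d_j+C\epsilon_j. \tag{14}
$$

**Step 2: convergence.** For every real $t$ we have, pointwise,

$$
|G(t)-G(w^*)|\le\sqrt{L_F\big[(b(t)-u^*)(t-w^*)+\sigma U^2\big]}+U\sqrt{L_F\sigma}. \tag{15}
$$

To check this, suppose first that $u=\beta_\sigma(t)\in[0,U]$, and put $p=t-\sigma u$. Then $b(t)=u$, $(u,p)\in\Gamma$ and $G(p)=F(u)$. Apply (4) to $(u,p)$ and $(u^*,w^*)$, and apply (11) to $t$ and $p$.

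If $\beta_\sigma(t)<0$, then $G(t)=F(0)$ and $(b(t)-u^*)(t-w^*)\ge u^*w^*$. If $\beta_\sigma(t)>U$, then $G(t)=F(U)$ and the same product is at least $(U-u^*)(W-w^*)$. In these two cases, apply (4) with $(0,0)$ and $(U,W)$, respectively.

Let $x_j=\|G(w_j)-G(w^*)\|_2$ and $\hat w=\hat v_j+\psi_j$. Equation (13) says that

$$
b(\hat w)+\tau\nabla\cdot G(w_j)-\tau\Delta\hat w=g.
$$

Subtract (1) and test with $\hat e=\hat w-w^*$. This gives

$$
\int(b(\hat w)-u^*)\hat e\le\tau x_j\|\nabla\hat e\|_2-\tau\|\nabla\hat e\|_2^2\le\frac\tau4x_j^2.
$$

Combining this with (15), $\tau L_F\le1$ and $\|w_{j+1}-\hat w\|\le\epsilon_j$, we obtain

$$
x_{j+1}\le\tfrac12x_j+C\epsilon_j^\alpha.
$$

Hence $x_j\le C\epsilon_j^\alpha$, and (12) gives $d_j\le C\epsilon_j^{\alpha\gamma}$.

Thus $\|v_J-v^*\|$, $\|\psi_J-\psi^*\|$ and $\|\nabla(\psi_J-\psi^*)\|_2\le x_J$ are all exponentially small in $J$. Apply Lemma 2 to $v_J$, and output $w=\tilde v+\psi_J$ and $u=g-A\tilde v$. Since $u-u^*=-A(\tilde v-v^*)$, some $J=O(\log(1/\varepsilon))$ gives the required accuracy.

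When $\alpha=1$, we have a sharper bound. By (12), (14) and Young's inequality,

$$
d_{j+1}\le C\epsilon_j^\gamma(d_j+\epsilon_j)^{1-\gamma}\le\tfrac12d_j+C\epsilon_j.
$$

So in that case $d_j\le C\epsilon_j$.

**Step 3: the cost of solving (13).** Put $h_j=\|\psi_j-\psi_{j-1}\|\le d_j+d_{j-1}$. By Lemma 1(c), both $v_{j-1}$ and $v_{j-1}+h_j$ lie within the computable distance $\epsilon_{j-1}+2h_j$ of $\hat v_j$. Reducing this bound to $\epsilon_j$ takes $O(J)$ reductions by a fixed factor in general, and $O(1)$ when $\alpha=1$.

For general $\Phi$, run (I) from $v_{j-1}$, or from $A^{-1}g$ when $j=0$. The property $g-Av\in[0,U]$ persists throughout. By Lemma 3, a block with $N=O(J)$ and $N\delta=2R/3$ reduces any error bound $R\ge\epsilon_J$ to $3R/4$. Each reduction therefore costs $O(J)$ solves.

For $K$-convex $\Phi$, run (II) from $v_{j-1}+h_j$. This function has a constant boundary value, which we accommodate as follows. Adjoin an atom $\partial$ to $\Omega$, and allow all $v$ with $v|_\Omega-v(\partial)\in D$. Define

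$$
Av=-\tau\Delta v\ \text{ on }\Omega,\qquad (Av)(\partial)=v(\partial),
$$

and set the nonlinearity and $g$ equal to zero at $\partial$.

The extended operator satisfies (S), at the cost of one Dirichlet solve. It also satisfies (MP): the hypothesis forces $v(\partial)\le t$, and we can then apply the original (MP) to $v-v(\partial)$ at level $t-v(\partial)$. The solution of (13) is unchanged.

If $v_{j-1}$ has nonnegative residual for problem $j-1$, then $v_{j-1}+h_j$ has nonnegative residual for problem $j$. This is because $A1\ge0$ and $h_j+\psi_j\ge\psi_{j-1}$. For $j=0$ we have $\psi_0=0$, and $\|g\|A^{-1}1$ is a valid starting point with error at most $C$. By Theorem 2(a), each reduction costs one solve.

Summing over the $J+1$ outer steps gives $O(J^\nu)$ solves in each case. ∎

## 7. Proof of Theorem 4

After changing the signs of $w$ and $g$, we may take $\beta(t)=4t^+$. We construct a chain of blocks in which each query reveals at most one more link.

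**The matrices.** Use blocks $j=0,\dots,M$, each of size $m$, where $M>k$ and $m$ will be large in terms of $k$. Within a block, write $\langle x,y\rangle=m^{-1}\sum_ix_iy_i$. We will choose $\xi_j,\zeta_j\in[-1,1]^m$, both orthogonal to $\mathbf1$. For $0\le t\le M$, define

$$
\begin{aligned}
(A^{(t)}y)_j={}&3y_j-\langle\mathbf1,y_{j-1}+y_{j+1}\rangle\mathbf1\\
&+1_{\{1\le j\le t\}}\langle\xi_{j-1},y_{j-1}\rangle\zeta_j
+1_{\{j<t\}}\langle\zeta_{j+1},y_{j+1}\rangle\xi_j,
\end{aligned}
$$

with $y_{-1}=y_{M+1}=0$. These matrices are symmetric, with diagonal entries $3$, nonpositive off-diagonal entries and row sums at least $1$. In particular, $\kappa\le1$. The final matrix is $A=A^{(M)}$.

**Answering the queries.** We use a standard balancing fact. Given $\ell$ homogeneous linear constraints, some vector in the cube $[-1,1]^S$ satisfies them and has all but at most $\ell$ entries equal to $\pm1$. Any vertex of the resulting polytope has this property.

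Choose $(\xi_t,\zeta_t)$ successively for $t=0,\dots,M$. For $1\le t\le k$, make the choice after receiving query $t$, and associate with that query a vector $y^t$ as described below. At stage $t$, form the following list:

- the vector $\mathbf1$;
- block $t$ of every earlier vector $y^s$;
- if query $t$ is a solve with data $(c,b)$, the vectors $h=1/(3+c_t)$ and $hb_t$, formed entrywise;
- if query $t$ is a product $Ab$, the vector $b_t$.

The list has at most $k+3$ members. Use the balancing fact to choose $\xi_t$ orthogonal to the list. Then use it on $S=\{i:(\xi_t)_i=1\}$ to choose $\zeta_t$ supported on $S$ and orthogonal to the same list.

Answer a solve with $y^t=(A^{(t)}+\operatorname{diag}c)^{-1}b$. Answer a product with $A^{(t)}b$, and in that case put $y^t=b$.

In both cases $\langle\xi_t,y^t_t\rangle=0$. For a product, this holds by construction. For a solve, the equation in block $t$ gives

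$$
y^t_t=h\,(b_t+\mu\mathbf1+\mu'\zeta_t)
$$

for some scalars $\mu,\mu'$. The first two terms are orthogonal to $\xi_t$, and $\langle\xi_t,h\zeta_t\rangle=\langle h,\zeta_t\rangle=0$.

For $j>t$, both $\xi_j$ and $\zeta_j$ are orthogonal to $y^t_j$. It follows that $Ay^t=A^{(t)}y^t$, so every answer is correct for $A$. Every answer is also correct for the matrix $A'$ obtained by replacing $\zeta_{k+1}$ with $-\zeta_{k+1}$. The method therefore returns the same output for $A$ and $A'$.

**The solutions.** Let $\rho\in(0,1)$ solve $\rho+1/\rho=55/2$, and put $a=12/(2+\rho)$. Then

$$
5a-2=\frac1\rho,\qquad a-6=-\frac{a\rho}2,\qquad \rho>\frac1{28},\qquad a\rho>\frac15. \tag{16}
$$

Take

$$
g_0=(a+1)\mathbf1+\zeta_0/\rho,\qquad g_j=(a+1)\rho^j\mathbf1\quad(j\ge1).
$$

This vector is fixed before the first query, and $\|g\|\le35$.

Let $\phi(t)=3t+4t^+$, and define entrywise

$$
\tilde w_j=\rho^j\phi^{-1}\big(a+1+(5a-2)\zeta_j+(a-6)\xi_j\big).
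$$

Because $\xi_j$ and $\zeta_j$ have mean zero, the entry pairs

$$
(\xi,\zeta)=(1,1),\quad(1,-1),\quad(-1,0)
$$

occur with frequencies $1/4$, $1/4$ and $1/2$, up to errors $O(k/m)$. At these pairs, the argument of $\phi^{-1}$ is $7(a-1)$, $-3(a+1)$ and $7$, respectively. Hence $\tilde w_j=\rho^j(a\zeta_j-\xi_j)$ there. The remaining entries are bounded. Up to errors $O(k/m)$, we therefore have

$$
\langle\mathbf1,\tilde w_j\rangle=0,\qquad
\langle\xi_j,\tilde w_j\rangle=-\rho^j,\qquad
\langle\zeta_j,\tilde w_j\rangle=\frac a2\rho^j.
$$

Substitution gives

$$
(A\tilde w+4\tilde w^+)_j=\phi(\tilde w_j)-1_{\{j\ge1\}}\rho^{j-1}\zeta_j+1_{\{j<M\}}\frac a2\rho^{j+1}\xi_j+O(k/m).
$$

By (16), this equals $g_j+O(k/m+\rho^M)$ in the maximum norm. Lemma 1(a) now gives

$$
\|\tilde w-w^*\|=O(k/m+\rho^M).
$$

The same calculation applies to $A'$, with the sign of $\zeta_{k+1}$ reversed. The two approximate solutions differ by $2a\rho^{k+1}$ at some entries of block $k+1$. For one of the two matrices, the common output therefore has error at least

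$$
a\rho^{k+1}-O(k/m+\rho^M).
$$

The implied constant is absolute. By (16), this exceeds $\frac15\,28^{-k}$ when $m$ and $M$ are large enough. ∎

## 8. Applications and scope

**The four nonlinearities of [1].** The laws $u^m$ and $(u/(1-u))^m$, for $m\ge1$, and $1-\sqrt{1-u^2}$ are convex. For the van Genuchten model with parameter $\lambda\in(0,1)$, put $y=u^{1/\lambda}$. Then

$$
\Phi'(u)=\frac{1-\lambda}\lambda\sqrt u\;\frac{2\cosh(\lambda\log(1-y))-2}{y}.
$$

The last numerator is convex in $y$ and vanishes at $0$, so $\Phi'$ is increasing. Without advection, Theorem 2(b) therefore gives the rate $4/5$ for all four laws, for every time step and every admissible discretization.

With gravity, $F$ is a constant vector times $k(u)=\sqrt u\,(1-(1-y)^\lambda)^2$. Near the endpoints,

$$
\begin{aligned}
&k'\asymp u^{2/\lambda-1/2},&&\Phi'\asymp u^{1/\lambda+1/2}&&(u\to0),\\
&k'\asymp(1-u)^{\lambda-1},&&\Phi'\asymp(1-u)^{-\lambda}&&(u\to1).
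\end{aligned}
$$

Thus $k'/\Phi'$ and $(k')^2/\Phi'$ are bounded when $\lambda\ge2/3$. The first bound makes $F$ Lipschitz in $w$, and the second gives (4) by Cauchy–Schwarz. For $\tau L_F\le1$, Theorem 3 applies with $\nu=1$. This includes the value $\lambda=0.8$ used in [1].

**Obstacle problems and optimal stopping.** Consider

$$
w\ge0,\qquad Aw-f\ge0,\qquad w(Aw-f)=0.
$$

Let $U>0$ bound the multiplier $Aw^*-f$. For admissible matrices, any $U\ge\|f^-\|$ works, because $Aw^*\le0$ wherever $w^*=0$. Taking $\omega=U$, $\Phi=0$ and $g=f+U$ puts the problem in the form of Theorem 2(b). It is therefore solved at rate $4/5$ per linear solve, in any dimension. The choice $A=I-\gamma P$, with $P$ stochastic and $\gamma<1$, covers optimal stopping of an arbitrary finite Markov chain, at a rate independent of the discount factor.

**Nonconvex laws.** Theorem 1 covers the two-phase Stefan problem, double obstacle problems with bounded multipliers, and heterogeneous graphs with any number of jumps and flat pieces.

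**What remains open.** The upper bounds require a maximum principle and bounded solutions, so they do not cover general high-order discretizations. They count linear solves, and I make no claim about running times in practice. Theorem 4 does not exclude superlinear convergence for a particular operator or a fixed mesh. For concave $\beta$, Theorems 2 and 4 determine the dimension-free complexity up to a constant factor. For arbitrary graphs, the gap between $\log(1/\varepsilon)$ and $\log^2(1/\varepsilon)$ remains open.
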